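\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sK}{\mathscr K}
\newcommand{\sA}{\mathscr A}
\newcommand{\sR}{\mathscr R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\allowdisplaybreaks

\begin{document}

\title[Compressible Navier--Stokes equations with vacuum]{Global solutions of heat conductive compressible Navier--Stokes equations with vacuum: smallness in critical norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cauchy problem for a viscous heat conductive ideal gas in $\mathbb R^3$, with interior and far field vacuum, for all physical viscosities. We prove that the strong solution is global if the initial velocity and temperature are small, in a scaling invariant sense, at each single length scale below $\|\rho_0\|_3/\|\rho_0\|_\infty$. In particular, it suffices that
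$\|\rho_0\|_\infty\|u_0\|_{\dot B^{1/2}_{2,\infty}}+\|\rho_0\|_\infty^2\|\theta_0\|_{L^{3/2,\infty}}$ be small. The condition is strictly weaker than those of Li, of Wen and, for fixed coefficients, of Xu and Zhong. Both the mass and the energy may be infinite. We also show that the maximum of the density, although bounded in time, can be arbitrarily large for a fixed $\rho_0$, zero initial temperature, and initial velocities that are arbitrarily small in $\dot H^{1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

The motion of a viscous, heat conductive ideal gas filling $\mathbb R^3$ is governed by
\begin{gather}
\partial_t\rho+\dv(\rho u)=0,\label{EQrho}\\
\rho(\partial_tu+(u\cdot\nabla)u)-Lu+\nabla p=0,\label{EQu}\\
c_v\rho(\partial_t\theta+u\cdot\nabla\theta)+p\dv u-\kappa\Delta\theta=\mathcal Q(\nabla u).\label{EQtheta}
\end{gather}
Here $\rho\ge0$ is the density, $u$ the velocity, $\theta\geq0$ the temperature, $p=R\rho\theta$ the pressure, and
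$$
L=\mu\Delta+(\mu+\lambda)\nabla\dv,\qquad \mathcal Q(\nabla u)=\frac\mu2|\nabla u+(\nabla u)^t|^2+\lambda(\dv u)^2.
$$
The constants $R,c_v,\kappa$ are positive. On the viscosities we assume only
$$\mu>0,\qquad 2\mu+3\lambda\ge0,$$
which gives $\mathcal Q\ge0$ and $\mu+\lambda>0$.

For densities bounded away from zero, local existence goes back to Nash \cite{Nash}. Global solutions near an equilibrium were obtained by Matsumura and Nishida \cite{MN} for smooth data, by Hoff \cite{Hoff} for discontinuous data, and by Danchin \cite{Danchin} in critical Besov spaces with summation index one. When vacuum is allowed, the theory of weak solutions is due to Lions \cite{Lions} and Feireisl \cite{Feireisl}, and local strong solutions of \eqref{EQrho}--\eqref{EQtheta} were constructed by Cho and Kim \cite{CK}. Huang, Li and Xin \cite{HLX} proved global well-posedness for isentropic flows of small energy. For the full system we refer to Huang and Li \cite{HL} when the far field is not vacuum, and to \cite{WZ,Liang,LXZ} when it is. In these works the mass or the energy has to be small in terms of other norms of the data.

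A scaling invariant condition for the full system with vacuum was found by J.~Li \cite{Li}. With $\bar\rho=\|\rho_0\|_\infty$ and $E_0=\frac12|u_0|^2+c_v\theta_0$, he proved global existence if $2\mu>\lambda$ and
\begin{equation}\label{LI}
\bar\rho\big(\|\rho_0\|_3+\bar\rho^2\|\sqrt{\rho_0}u_0\|_2^2\big)\big(\|\nabla u_0\|_2^2+\bar\rho\|\sqrt{\rho_0}E_0\|_2^2\big)
\end{equation}
is small. Wen \cite{Wen} removed the restriction $2\mu>\lambda$ and replaced $E_0$ by $\theta_0$ in \eqref{LI}. Recently, Xu and Zhong \cite{XZ} gave a condition with explicit dependence on the coefficients. For fixed coefficients, it requires the smallness of
\begin{equation}\label{XUZHONG}
(1+\|\rho_0\|_{L^1\cap L^\infty})^{13}\big(\|\sqrt{\rho_0}u_0\|_2^2+\|\rho_0\theta_0\|_1\big)\big(\|\nabla u_0\|_2^2+\|\sqrt{\rho_0}\theta_0\|_2^2\big).
\end{equation}
All three quantities contain the product $\|\sqrt{\rho_0}u_0\|_2^2\|\nabla u_0\|_2^2$, which couples the largest scales of the data to the smallest ones. For incompressible flows it has been known since Fujita and Kato \cite{FK} that the single critical norm $\|u_0\|_{\dot H^{1/2}}$ is enough. This was extended to inhomogeneous incompressible flows in \cite{CHW,Zhang,DW,HSWZ}, and to smallness in $\dot B^{1/2}_{2,\infty}$ in \cite{AGZ}. In that setting the maximum of the density is conserved.

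Our purpose is to prove a theorem of this type for \eqref{EQrho}--\eqref{EQtheta}. The system is invariant under
\begin{equation}\label{SCAL}
(\rho,u,\theta)(x,t)\longmapsto\big(b^{-1}\rho,\ b\ell u,\ b^2\ell^2\theta\big)(\ell x,b\ell^2t),\qquad b,\ell>0,
\end{equation}
and our smallness condition respects both parameters.

We first fix the notation. Integrals in $x$ are over $\mathbb R^3$, and $\|\cdot\|_m$ is the norm of $L^m$. We set $D_0^1=\{f\in L^6:\nabla f\in L^2\}$, $D^{2,m}=\{f\in L^1_{\rm loc}:\nabla^2f\in L^m\}$ and $D^2=D^{2,2}$. With the Littlewood--Paley blocks $\dot\Delta_j$,
$$
\|f\|_{\dot B^{1/2}_{2,\infty}}=\sup_{j\in\mathbb Z}2^{\frac j2}\|\dot\Delta_jf\|_2,\qquad \|f\|_{L^{3/2,\infty}}=\sup_{s>0}s\,|\{|f|>s\}|^{\frac23}.
$$
Fix $q\in(3,6]$. As in \cite{Li}, the data are assumed to satisfy
\begin{equation}\label{DATA}
\begin{gathered}
\rho_0,\theta_0\ge0,\quad \rho_0\in H^1\cap W^{1,q},\quad (u_0,\theta_0)\in D_0^1\cap D^2,\quad\sqrt{\rho_0}\theta_0\in L^2,\\
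-Lu_0+\nabla(R\rho_0\theta_0)=\sqrt{\rho_0}g_1,\qquad \kappa\Delta\theta_0+\mathcal Q(\nabla u_0)=\sqrt{\rho_0}g_2,
\end{gathered}
\end{equation}
for some $g_1,g_2\in L^2$. A solution is called strong on $[0,T]$ if
\begin{equation}\label{REG}
\begin{gathered}
\rho\in C([0,T];H^1\cap W^{1,q}),\qquad\rho_t\in C([0,T];L^2\cap L^q),\\
(u,\theta)\in C([0,T];D_0^1\cap D^2)\cap L^2(0,T;D^{2,q}),\\
(u_t,\theta_t)\in L^2(0,T;D_0^1),\qquad(\sqrt\rho u_t,\sqrt\rho\theta_t)\in L^\infty(0,T;L^2),
\end{gathered}
\end{equation}
and global if this holds for every $T<\infty$. We leave aside the trivial case $\rho_0\equiv0$ and put
$$
\bar\rho=\|\rho_0\|_\infty,\qquad r_0=\|\rho_0\|_3/\bar\rho,\qquad t_0=\bar\rho r_0^2.
$$
The size of the data is measured by $\sK_0=\sK_0^u+\sK_0^\theta$, where
\begin{align*}
\sK_0^u&=\sup_{0<r\le r_0}\ \inf_{v\in D_0^1}\Big(\frac{\bar\rho}{r}\|\sqrt{\rho_0}(u_0-v)\|_2^2+\bar\rho^2r\|\nabla v\|_2^2\Big),\\
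\sK_0^\theta&=\sup_{0<r\le r_0}\ \frac{\bar\rho}{r}\int\rho_0\min\{\theta_0,\ \bar\rho^2r^2\theta_0^2\}\,dx.
\end{align*}
Both are invariant under \eqref{SCAL}, which changes $(\bar\rho,r_0)$ into $(\bar\rho/b,r_0/\ell)$.

\begin{theorem}\label{thm}
There are positive constants $\varepsilon_0$ and $C$, depending only on $R,c_v,\mu,\lambda,\kappa$, with the following property. If the data satisfy \eqref{DATA} and
$$\sK_0\le\varepsilon_0,$$
then \eqref{EQrho}--\eqref{EQtheta} has a unique global strong solution with these data. Moreover, $\sup_{t\geq0}\|\rho\|_\infty<\infty$, and for all $t>0$ one has $\|\rho\|_3\le2\|\rho_0\|_3$ and
\begin{gather}
\bar\rho^2\min\big\{\sqrt{t/\bar\rho},\,r_0\big\}\big(\|\nabla u\|_2^2+\bar\rho\|\sqrt\rho\theta\|_2^2\big)\le C\sK_0,\label{MAIN1}\\
\sqrt{\bar\rho t}\,\|u\|_\infty+\bar\rho t\,\|\theta\|_\infty\le C\sK_0^{\frac12}(1+t/t_0)^{\frac16}.\label{MAIN2}
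\end{gather}
\end{theorem}

\begin{corollary}\label{cor}
Assume \eqref{DATA}. The conclusions of Theorem \ref{thm} hold if any one of the following quantities is smaller than a positive constant depending only on $R,c_v,\mu,\lambda,\kappa$:
\begin{gather}
\bar\rho\|u_0\|_{\dot B^{1/2}_{2,\infty}}+\bar\rho^2\|\theta_0\|_{L^{3/2,\infty}},\label{CA}\\
\bar\rho\|\rho_0\|_3\big(\|\nabla u_0\|_2^2+\bar\rho\|\sqrt{\rho_0}\theta_0\|_2^2\big),\label{CB}\\
\bar\rho^{\frac32}\|\sqrt{\rho_0}u_0\|_2\|\nabla u_0\|_2+\bar\rho^2\int\rho_0\theta_0^{\frac32}dx.\label{CC}
\end{gather}
In particular, they hold if $\bar\rho\|u_0\|_{\dot H^{1/2}}+\bar\rho^2\|\theta_0\|_{3/2}$ is small.
\end{corollary}

The proofs in \cite{Li,XZ} rest on an upper bound for $\rho$ in terms of $\rho_0$ alone, such as $\rho\le2\bar\rho$. Our second theorem shows that no such bound holds in the range of Theorem \ref{thm}.

\begin{theorem}\label{thm2}
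There are a nonnegative $\rho_0\in C_c^\infty$ with $\|\rho_0\|_\infty=1$, and velocities $u_0^N\in C_c^\infty$ with $\|u_0^N\|_{\dot H^{1/2}}\to0$, such that Theorem \ref{thm} applies to $(\rho_0,u_0^N,0)$ for large $N$, and the corresponding global solutions satisfy
$$\lim_{N\to\infty}\ \sup_{0\le t\le1}\|\rho^N(t)\|_\infty=\infty.$$
\end{theorem}

\begin{remark}
(i) The quantity \eqref{CB} is that of Wen with the kinetic energy deleted, and $c_v\theta_0\le E_0$. Hence Theorem \ref{thm} contains the criteria of \cite{Li,Wen} for the full system. The square of \eqref{CC} is at most a constant times \eqref{XUZHONG}. None of these implications can be reversed: for the data of Theorem \ref{thm2}, $\sK_0\to0$, while the quantities of \cite{Li,Wen,XZ} all tend to infinity.

(ii) In \eqref{CA} the density enters only through its maximum. In \eqref{CB} no finite energy is needed. For example, with $\langle x\rangle=(1+|x|^2)^{1/2}$, the data $\rho_0=\langle x\rangle^{-8/5}$, $u_0=a\langle x\rangle^{-3/5}e_1$, $\theta_0=0$ are admissible for small $a>0$, and have infinite mass and infinite kinetic energy.

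(iii) Our improvement concerns the smallness condition. Unlike \cite{XZ}, we keep the compatibility conditions and do not track how $\varepsilon_0$ depends on the coefficients.

(iv) Other norm inflation results, in critical Besov spaces near a positive constant density, can be found in \cite{CMZ,IO}.
\end{remark}

We now describe the proof, with $\bar\rho=r_0=1$. Under a critical assumption, the effective viscous flux $G=(2\mu+\lambda)\dv u-p$ is only of size $t^{-1}$ in $L^\infty$ for small $t$. This is not integrable, and by Theorem \ref{thm2} the resulting loss of control of $\|\rho\|_\infty$ is real. Our main observation is that the region of high density is small on the parabolic scale. The estimate
\begin{equation}\label{IDEA}
\int(\rho-1)_+^{12}dx\lesssim t^{\frac32},\qquad 0<t\le1,
\end{equation}
can be propagated (Proposition \ref{proprho}), and it can replace the upper bound of $\rho$ in every elliptic and energy estimate that we need (Proposition \ref{propweight}). A second difficulty, pointed out in \cite{Li}, is that conservation of energy gives no dissipation. On each interval $(0,\tau)$ we recover it by comparing $u$ with a stationary field adapted to the length $\sqrt\tau$. We control the temperature by a convex function of $\theta$ which changes from quadratic to linear growth at a level proportional to $1/\tau$. For $t\geq1$ the bound on $\|\rho\|_3$ takes over, which is why no smallness is needed at scales larger than $r_0$.

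Several tools are borrowed. Time weighted estimates of material derivatives are due to Hoff \cite{Hoff}; see also \cite{HL}. Splitting the data according to the time scale is the idea of real interpolation, used for inhomogeneous incompressible flows in, e.g., \cite{Zhang,DW}. For $t\ge1$ we bound the density with the commutator identity of Lions \cite{Lions} and Desjardins \cite{Des}, as in \cite{Li}, where the role of $\|\rho\|_3$ was identified. The continuation argument follows \cite{HLX11}.

Unless stated otherwise, $c$ and $C$ are positive constants depending only on $R,c_v,\mu,\lambda,\kappa$, and $A\lesssim B$ stands for $A\le CB$.

\section{A priori estimates}

We start from the local theory of Cho and Kim \cite{CK}.

\begin{proposition}\label{LOCAL}
Under \eqref{DATA}, there is a unique strong solution on some interval $[0,T_*]$. The time $T_*>0$ depends only on the coefficients, on $q$, and on an upper bound for the norms of the data in \eqref{DATA}, including $\|g_1\|_2$ and $\|g_2\|_2$.
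\end{proposition}

Throughout this section, $(\rho,u,\theta)$ is a strong solution on $[0,T]$. Applying \eqref{SCAL} with $b=\bar\rho$ and $\ell=r_0$, we assume
\begin{equation}\label{NORM}
\|\rho_0\|_\infty=\|\rho_0\|_3=1,\qquad\text{so that}\quad r_0=t_0=1.
\end{equation}
We write $\dot f=f_t+u\cdot\nabla f$ and
$$
\nu=2\mu+\lambda,\qquad G=\nu\dv u-p,\qquad U=|\nabla u|+|p|,\qquad S=\mathcal Q(\nabla u)-p\dv u.
$$
Then $|S|\lesssim U^2$, and
\begin{gather}
Lu=\rho\dot u+\nabla p,\qquad \Delta G=\dv(\rho\dot u),\qquad\kappa\Delta\theta=c_v\rho\dot\theta-S,\label{ELL}\\
(\partial_if)^{\displaystyle\cdot}=\partial_i\dot f-\partial_iu\cdot\nabla f,\qquad \dot p+p\dv u=R\rho\dot\theta.\label{DOT}
\end{gather}
We shall often use the Sobolev and Gagliardo--Nirenberg inequalities
\begin{equation}\label{GN}
\|f\|_6\lesssim\|\nabla f\|_2,\qquad\|f\|_\infty\lesssim\|\nabla f\|_2^{\frac13}\|\nabla f\|_4^{\frac23},\qquad f\in D_0^1.
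\end{equation}

Let $X(x,t)$ be the flow of $u$, with $X(x,0)=x$. By \eqref{REG}, $u$ is bounded and $\nabla u\in L^2(0,T;L^\infty)$. Hence $(x,t)\mapsto(X(x,t),t)$ is bi-Lipschitz, and
\begin{equation}\label{FLOW}
\rho(X,t)=\rho_0\exp\Big(-\int_0^t\dv u(X(x,s),s)ds\Big),\qquad\int\rho f\,dx=\int\rho_0f(X)\,dx.
\end{equation}
Also, $\dot u,\dot\theta\in L^2(0,T;D_0^1)$ and $\sqrt\rho\dot u,\sqrt\rho\dot\theta\in L^\infty(0,T;L^2)$. By truncation and mollification, $C_c^\infty$ is dense in $D_0^1\cap L^2(\rho\,dx)$, so \eqref{EQu} and \eqref{EQtheta} can be tested with any element of this space. The next proposition justifies the remaining calculations.

\begin{proposition}\label{propcalc}
(i) Let $f=\theta$, or $f=u-v$, where $v\in D_0^1$ is independent of $t$ and $\sqrt{\rho_0}(u_0-v)\in L^2$. Then $\sqrt\rho f\in L^\infty(0,T;L^2)$. If $\Phi'$ is Lipschitz and $\Phi(0)=\Phi'(0)=0$, then $\frac d{dt}\int\rho\Phi(f)dx=\int\rho\Phi'(f)\dot fdx$.

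(ii) Let $f$ be $\theta$ or $u_i$, and write its equation as $\rho\dot f=\dv F+g$, where, respectively,
$$(F,g)=c_v^{-1}(\kappa\nabla\theta,S)\qquad\text{or}\qquad(F,g)=\big(\mu\nabla u_i+((\mu+\lambda)\dv u-p)e_i,\ 0\big).$$
After modification on a null set of times, $\|\sqrt\rho\dot f\|_2^2$ is absolutely continuous, and
\begin{equation}\label{DIFF}
\frac12\frac d{dt}\|\sqrt\rho\dot f\|_2^2=-\int\big(\dot F+F\dv u-(F\cdot\nabla)u\big)\cdot\nabla\dot f\,dx+\int(\dot g+g\dv u)\dot f\,dx.
\end{equation}

(iii) One has $\theta\ge0$, and hence $p\geq0$.
\end{proposition}

\begin{proof}
(i) The function $\sqrt{\rho_0}f(X,t)$ is in $L^2$ at $t=0$, and its time derivative $\sqrt{\rho_0}\dot f(X,t)$ is in $L^\infty(0,T;L^2)$. The claims follow from \eqref{FLOW}.

(ii) Applying $\partial_t+\dv(u\,\cdot)$ to the equation gives, in the sense of distributions,
$$
(\rho\dot f)_t+\dv(\rho u\dot f)=\dv\big(\dot F+F\dv u-(F\cdot\nabla)u\big)+\dot g+g\dv u.
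$$
By \eqref{REG} and \eqref{DOT}, the field under the divergence on the right is in $L^2(0,T;L^2)$, and $\dot g+g\dv u\in L^2(0,T;L^{6/5})$. After the bi-Lipschitz change of variables, $h=\dot f(X,t)$ therefore satisfies
$$h\in L^2\big(0,T;D_0^1\cap L^2(\rho_0dx)\big),\qquad\partial_t(\rho_0h)\in L^2\big(0,T;(D_0^1)^*\big).$$
The weight $\rho_0$ does not depend on $t$, so mollification in time yields $\frac12\frac d{dt}\|\sqrt{\rho_0}h\|_2^2=\langle\partial_t(\rho_0h),h\rangle$. In the original variables this is \eqref{DIFF}.

(iii) Test \eqref{EQtheta} with $\theta_-=\min\{\theta,0\}$. Since $\mathcal Q\geq0$,
$$\frac{c_v}2\frac d{dt}\|\sqrt\rho\theta_-\|_2^2+\kappa\|\nabla\theta_-\|_2^2\le R\|\dv u\|_\infty\|\sqrt\rho\theta_-\|_2^2.$$
The Gronwall inequality gives $\sqrt\rho\theta_-=0$ and $\nabla\theta_-=0$. As $\theta_-\in L^6$, it vanishes.
\end{proof}

Let $\sigma(t)=\min\{t,1\}$, with $\sigma'=1$ for $t<1$ and $\sigma'=0$ for $t\ge1$. Define
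\begin{align*}
\cE_u&=\|\nabla u\|_2^2+t\|\sqrt\rho\dot u\|_2^2,\\
\cE_\theta&=\|\sqrt\rho\theta\|_2^2+t\|\nabla\theta\|_2^2+t^2\|\sqrt\rho\dot\theta\|_2^2,\\
\cD_u&=\frac{\sigma'}\sigma\|\nabla u\|_2^2+\|\sqrt\rho\dot u\|_2^2+t\|\nabla\dot u\|_2^2,\\
\cD_\theta&=\frac{\sigma'}\sigma\|\sqrt\rho\theta\|_2^2+\|\nabla\theta\|_2^2+t\|\sqrt\rho\dot\theta\|_2^2+t^2\|\nabla\dot\theta\|_2^2,
\end{align*}
and $\cD=\cD_u+\cD_\theta$. The continuity argument will be applied to $\sA_T=\sA_T^u+\sA_T^\theta$ and $\sR_T$, where
\begin{align*}
\sA_T^f&=\sup_{0<t\le T}\sigma(t)^{-\frac12}\Big(\sigma(t)\cE_f(t)+\int_0^t\sigma\cD_f\,ds\Big),\qquad f\in\{u,\theta\},\\
\sR_T&=\sup_{0<t\le T}\Big(\|\rho\|_3^3+\sigma^{-\frac32}\|(\rho-1)_+\|_{12}^{12}\Big).
\end{align*}

\subsection{Energy inequalities}
In this subsection we assume that, for some $\delta\in(0,1]$,
\begin{equation}\label{HYP}
\sA_T\le\delta^2,\qquad\sR_T\le2.
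\end{equation}
Inequalities involving time derivatives are understood for almost every $t$. We first show how \eqref{HYP} substitutes for an upper bound of the density.

\begin{proposition}\label{propweight}
Assume \eqref{HYP}, and set $\alpha=\frac3m-\frac12$.

(i) If $m\in\{2,3,4\}$ and $f\in D_0^1$, then
\begin{equation}\label{W1}
\|\rho f\|_m\lesssim\sigma^{\frac\alpha2}\big(\|\nabla f\|_2+\sigma'\sigma^{-\frac12}\|\sqrt\rho f\|_2\big),
\end{equation}
where the last term is absent for $t\geq1$.

(ii) Let $m\in\{3,4\}$, and let $\mathcal L$ be $L$ or $\Delta$. If $w\in D_0^1$ solves $\mathcal Lw=\sqrt\rho h+\dv F$, then
\begin{equation}\label{W2}
\|\nabla w\|_m\lesssim\sigma^{\frac\alpha2}\big(\|h\|_2+\sigma'\sigma^{-\frac12}\|\nabla w\|_2\big)+\|F\|_m.
\end{equation}
\end{proposition}

\begin{proof}
Let $\rho_1=\rho\mathbf 1_{\{\rho>2\}}$ if $t<1$, and $\rho_1=\rho$ if $t\ge1$. Put $\rho_2=\rho-\rho_1$. Since $\rho\le2(\rho-1)$ where $\rho>2$, the bound $\sR_T\le2$ gives
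\begin{equation}\label{SPLIT}
\rho_1\rho_2=0,\qquad0\le\rho_2\le2\sigma',\qquad\int\rho_1^sdx\lesssim\sigma^{\frac32}\quad\text{for }3\le s\le12.
\end{equation}
Note that $\frac1m=\frac\alpha3+\frac16=\frac\alpha2+\frac{1-\alpha}6$.

(i) As $3/\alpha\in[3,12]$, the H\"older inequality yields
$$
\|\rho_1f\|_m\le\|\rho_1\|_{3/\alpha}\|f\|_6\lesssim\sigma^{\frac\alpha2}\|\nabla f\|_2,\qquad
\|\rho_2f\|_m\lesssim\sigma'\|\sqrt\rho f\|_2^\alpha\|\nabla f\|_2^{1-\alpha}.
$$
Now \eqref{W1} follows from the Young inequality.

(ii) We have $\nabla w=W_1+W_2$, where
$$W_1=\nabla\mathcal L^{-1}(\sqrt{\rho_1}h+\dv F),\qquad W_2=\nabla\mathcal L^{-1}(\sqrt{\rho_2}h).$$
Since $\frac3{2\alpha}\in\{3,6\}$, \eqref{SPLIT} gives $\|\sqrt{\rho_1}h\|_{\frac{3m}{3+m}}\le\|\sqrt{\rho_1}\|_{3/\alpha}\|h\|_2\lesssim\sigma^{\alpha/2}\|h\|_2$. By the Hardy--Littlewood--Sobolev and Calder\'on--Zygmund inequalities,
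$$
\|W_1\|_m\lesssim\sigma^{\frac\alpha2}\|h\|_2+\|F\|_m,\qquad\|W_2\|_6\lesssim\sigma'\|h\|_2.
$$
At each point, $|\nabla w|\le2|W_1|$ or $|\nabla w|\le2|W_2|$. Interpolating between $L^2$ and $L^6$ on the set where the latter holds, we obtain
$$\|\nabla w\|_m\lesssim\|W_1\|_m+\|\nabla w\|_2^\alpha\|W_2\|_6^{1-\alpha}.$$
The Young inequality gives \eqref{W2}.
\end{proof}

Define $\cB\geq0$ by $\cB^2=\cD-t\|\nabla\dot u\|_2^2-t^2\|\nabla\dot\theta\|_2^2$. Then $t\cB^2\le\cE_u+\cE_\theta$, so that \eqref{HYP} implies
\begin{equation}\label{B}
\cB\le\cD^{\frac12},\qquad\sigma^{\frac14}\cB\le\delta t^{-\frac12}.
\end{equation}

\begin{proposition}\label{propell}
Under \eqref{HYP},
\begin{gather}
\|p\|_2^2\lesssim\min\{\cE_\theta,\sigma\cD_\theta\},\qquad\|\rho\dot\theta\|_2^2\lesssim t^{-1}\cD_\theta,\label{P}\\
\|U\|_2\lesssim\delta\sigma^{-\frac14},\qquad\|U\|_3\lesssim\sigma^{\frac14}\cB,\qquad\|U\|_4+t^{\frac12}\|\nabla\theta\|_4\lesssim\sigma^{\frac18}\cB,\label{U}\\
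\|u\|_\infty\lesssim\delta\sigma^{-\frac16}t^{-\frac13},\qquad\|\theta\|_\infty\lesssim(\sA_T^\theta)^{\frac16}\delta^{\frac23}\sigma^{-\frac16}t^{-\frac56}\le\delta\sigma^{-\frac16}t^{-\frac56}.\label{SUP}
\end{gather}
\end{proposition}

\begin{proof}
Taking $m=2$ and $f=\theta,\dot\theta$ in \eqref{W1}, and using $\sigma\le t$, we get \eqref{P}, and with it the bound for $\|U\|_2$. For $m=3,4$, \eqref{W1} gives $\|p\|_m\lesssim\sigma^{\alpha/2}\cB$. Then \eqref{W2}, applied to the first equation of \eqref{ELL}, gives $\|\nabla u\|_m\lesssim\sigma^{\alpha/2}\cB$.

Next, write $S=\dv F$ with $F=\nabla\Delta^{-1}S$. By \eqref{B},
$$
\|F\|_4\lesssim\|S\|_{\frac{12}7}\lesssim\|U\|_3\|U\|_4\lesssim\delta t^{-\frac12}\sigma^{\frac18}\cB.
$$
The bound for $\|\nabla\theta\|_4$ now follows from \eqref{W2} and the last equation of \eqref{ELL}. Finally, \eqref{SUP} follows from \eqref{GN} and
\begin{gather*}
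\|\nabla u\|_2\le\delta\sigma^{-\frac14},\qquad\|\nabla u\|_4\lesssim\delta\sigma^{-\frac18}t^{-\frac12},\\
\|\nabla\theta\|_2\le(\sA_T^\theta)^{\frac12}\sigma^{-\frac14}t^{-\frac12},\qquad\|\nabla\theta\|_4\lesssim\delta\sigma^{-\frac18}t^{-1}.
\end{gather*}
By continuity in time, \eqref{SUP} holds for every $t\in(0,T]$.
\end{proof}

\begin{proposition}\label{proptheta}
Under \eqref{HYP}, one has $\sA_T^\theta\lesssim\sK_0^\theta+\delta^3$.
\end{proposition}

\begin{proof}
Fix $0<\tau\le\min\{T,1\}$, and let
$$k=\frac\delta\tau,\qquad\Phi(z)=\frac{z^2}{k+|z|}.$$
The function $\Phi$ is convex and $|\Phi'|\le1$. Testing \eqref{EQtheta} with $\Phi'(\theta)$ and dropping the diffusion term, which has the favorable sign, we find
$$
c_v\frac d{dt}\int\rho\Phi(\theta)dx\le\|S\|_1\lesssim\|U\|_2^2\lesssim\delta^2t^{-\frac12},\qquad 0<t<\tau.
$$
We have $\Phi(\theta_0)\le\delta^{-1}\min\{\theta_0,\tau\theta_0^2\}$. The definition of $\sK_0^\theta$, with $r=\sqrt\tau$, therefore gives
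$$\int\rho\Phi(\theta)(x,\tau)dx\lesssim(\delta^{-1}\sK_0^\theta+\delta^2)\tau^{\frac12}.$$
By \eqref{SUP}, $\theta^2=(k+\theta)\Phi(\theta)\lesssim\delta\tau^{-1}\Phi(\theta)$ at time $\tau$. Hence
\begin{equation}\label{BASET}
\|\sqrt\rho\theta\|_2^2(\tau)\lesssim(\sK_0^\theta+\delta^3)\tau^{-\frac12},\qquad0<\tau\le\min\{T,1\}.
\end{equation}

We next derive three differential inequalities on $(0,T)$, using \eqref{B}--\eqref{U} in each of them. Note that $\|S\|_{6/5}\lesssim\|U\|_2\|U\|_3\lesssim\delta\cB$. Testing \eqref{EQtheta} with $\theta$ gives
$$
\frac{c_v}2\frac d{dt}\|\sqrt\rho\theta\|_2^2+\kappa\|\nabla\theta\|_2^2\le\|S\|_{\frac65}\|\theta\|_6\lesssim\delta\cD.
$$
Testing it with $\dot\theta$ and using \eqref{DOT} gives
$$
\frac\kappa2\frac d{dt}\|\nabla\theta\|_2^2+c_v\|\sqrt\rho\dot\theta\|_2^2\lesssim\|U\|_2\|\nabla\theta\|_4^2+\|S\|_{\frac65}\|\nabla\dot\theta\|_2\lesssim\delta t^{-1}\cD.
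$$
By \eqref{DOT}, $|\dot S+S\dv u|\lesssim U(|\nabla\dot u|+U^2+\rho|\dot\theta|)$. Thus \eqref{DIFF} yields
\begin{align*}
\frac{c_v}2\frac d{dt}\|\sqrt\rho\dot\theta\|_2^2+\kappa\|\nabla\dot\theta\|_2^2
&\lesssim\|\nabla\dot\theta\|_2\Big(\|U\|_4\|\nabla\theta\|_4+\|U\|_3\big(\|\nabla\dot u\|_2+\|U\|_4^2+\|\rho\dot\theta\|_2\big)\Big)\\
&\lesssim t^{-1}\cD^{\frac12}\Big(\delta t^{-1}\cB+\delta t^{-\frac12}\cdot t^{-\frac12}\cD^{\frac12}\Big)\lesssim\delta t^{-2}\cD.
\end{align*}

Let $Y_0,Y_1,Y_2,Y_3$ be the squared $L^2$ norms of $\sqrt\rho\theta,\nabla\theta,\sqrt\rho\dot\theta,\nabla\dot\theta$. We have shown that $Y_j'+cY_{j+1}\le C\delta t^{-j}\cD$ for $j=0,1,2$. Multiplying by $\sigma t^j$, integrating, and using \eqref{HYP}, we obtain
$$
\sigma t^jY_j(t)+c\int_0^t\sigma s^jY_{j+1}ds\le\int_0^t(\sigma s^j)'Y_jds+C\delta^3\sigma(t)^{\frac12}.
$$
For $j=0$, the integral on the right is at most $C(\sK_0^\theta+\delta^3)\sigma(t)^{1/2}$ by \eqref{BASET}. For $j=1,2$, we have $(\sigma s^j)'\le3\sigma s^{j-1}$, so it is controlled by the inequality with index $j-1$. Adding the three resulting bounds and the bound for $\int_0^t\sigma'Y_0ds$ completes the proof.
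\end{proof}

\begin{proposition}\label{propu}
Under \eqref{HYP}, one has $\sA_T^u\lesssim\sK_0^u+\delta(\sA_T^\theta)^{\frac12}+\delta^3$.
\end{proposition}

\begin{proof}
Fix $0<\tau\le\min\{T,1\}$ and $v\in D_0^1$ with $\sqrt{\rho_0}(u_0-v)\in L^2$. The difference $w=u-v$ solves
$$\rho\dot w-Lw=Lv-\nabla p-\rho(u\cdot\nabla)v.$$
We test this with $w$. For $t<\tau$, \eqref{SUP} and \eqref{W1} give $\|u\|_\infty\|\rho w\|_2\lesssim\|\nabla w\|_2+t^{-1/2}\|\sqrt\rho w\|_2$. Therefore
$$
\frac12\frac d{dt}\|\sqrt\rho w\|_2^2+\mu\|\nabla w\|_2^2\lesssim(\|\nabla v\|_2+\|p\|_2)\|\nabla w\|_2+t^{-\frac12}\|\nabla v\|_2\|\sqrt\rho w\|_2.
$$
The integral of the last term over $(0,\tau)$ is at most $2\sqrt\tau\|\nabla v\|_2\sup_{t\le\tau}\|\sqrt\rho w\|_2$. By the Young inequality,
$$
\sup_{t\le\tau}\|\sqrt\rho w\|_2^2+\int_0^\tau\|\nabla u\|_2^2dt\lesssim\|\sqrt{\rho_0}(u_0-v)\|_2^2+\tau\|\nabla v\|_2^2+\int_0^\tau\|p\|_2^2dt.
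$$
Taking the infimum over $v$, and using \eqref{P} and the definition of $\sK_0^u$ with $r=\sqrt\tau$, we get
\begin{equation}\label{BASEU}
\int_0^\tau\|\nabla u\|_2^2dt\lesssim(\sK_0^u+\sA_T^\theta)\tau^{\frac12},\qquad0<\tau\le\min\{T,1\}.
\end{equation}

Put $J=\delta\cD+(\cD\cD_\theta)^{1/2}$. Testing \eqref{EQu} with $\dot u$, and using \eqref{DOT} and \eqref{B}--\eqref{U}, we find on $(0,T)$ that
\begin{equation}\label{U1}
\frac12\frac d{dt}\big(\mu\|\nabla u\|_2^2+(\mu+\lambda)\|\dv u\|_2^2\big)+\|\sqrt\rho\dot u\|_2^2
\lesssim\|U\|_2\|U\|_4^2+\|p\|_2\|\nabla\dot u\|_2\lesssim J.
\end{equation}
In the same way, \eqref{DIFF}, summed over the components of $u$, gives
\begin{equation}\label{U2}
\frac12\frac d{dt}\|\sqrt\rho\dot u\|_2^2+\mu\|\nabla\dot u\|_2^2\lesssim\|\nabla\dot u\|_2\big(\|U\|_4^2+\|\rho\dot\theta\|_2\big)\lesssim t^{-1}J.
\end{equation}
By \eqref{HYP} and the Cauchy--Schwarz inequality,
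$$\int_0^t\sigma Jds\le\big(\delta^3+\delta(\sA_T^\theta)^{\frac12}\big)\sigma(t)^{\frac12}.$$
Multiply \eqref{U1} by $\sigma$ and integrate; the term containing $\sigma'$ is bounded by \eqref{BASEU}. Then multiply \eqref{U2} by $\sigma t$ and integrate; the term containing $(\sigma t)'\le2\sigma$ is bounded by the previous step. Since $\sA_T^\theta\le\delta(\sA_T^\theta)^{1/2}$, the proposition follows.
\end{proof}

We turn to the density. Let $\mathcal R_{jk}=\partial_j\partial_k\Delta^{-1}$ and, with summation over repeated indices,
$$
\phi=\Delta^{-1}\dv(\rho u),\qquad\cC=u_j\mathcal R_{jk}(\rho u_k)-\mathcal R_{jk}(\rho u_ju_k).
$$
The local parts of $\mathcal R_{jk}$ cancel in $\cC$, so that
\begin{equation}\label{COMM}
|\cC(x)|\lesssim\int\frac{|u(x)-u(y)|}{|x-y|^3}\rho(y)|u(y)|dy.
\end{equation}
By \eqref{ELL}, $G=\phi_t+\mathcal R_{jk}(\rho u_ju_k)=\dot\phi-\cC$. By \eqref{REG}, $\phi_t$ and $\nabla\phi$ are square integrable in time with values in the bounded continuous functions, so this identity can be integrated along the flow. Since $\nu\dv u=G+p$, \eqref{FLOW} gives
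\begin{equation}\label{LOG}
\frac d{dt}\big[(\nu\log\rho+\phi)(X(x,t),t)\big]=(\cC-p)(X(x,t),t)\qquad\text{if }\rho_0(x)>0.
\end{equation}

The next proposition contains the key estimate \eqref{IDEA}.

\begin{proposition}\label{proprho}
Under \eqref{HYP}, one has $\sR_T\le1+C\delta$. Moreover, if $0<t_1<\min\{T,1\}$, then
\begin{equation}\label{RHOSUP}
\sup_{t_1\le t\le T}\|\rho\|_\infty\le\exp\big(Ct_1^{-\frac14}\big)\|\rho(t_1)\|_\infty.
\end{equation}
\end{proposition}

\begin{proof}
Consider first $t\leq\min\{T,1\}$. By \eqref{ELL} and \eqref{W1},
$$\|\nabla G\|_2\lesssim\|\rho\dot u\|_2\lesssim\cD^{\frac12},\qquad\|\nabla G\|_4\lesssim\|\rho\dot u\|_4\lesssim t^{-\frac38}\cD^{\frac12}.$$
Hence, by \eqref{GN},
\begin{equation}\label{G}
\|G\|_\infty\lesssim t^{-\frac14}\cD^{\frac12},\qquad\|G\|_{12}\le\|G\|_6^{\frac12}\|G\|_\infty^{\frac12}\lesssim t^{-\frac18}\cD^{\frac12}.
\end{equation}
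Let $z=(\rho-1)_+$ and $Z=\|z\|_{12}^{12}$. Then $Z(0)=0$, and $Z\le2t^{3/2}$ by \eqref{HYP}. As $p\ge0$, we have $-\nu\dv u\le|G|$. It follows from \eqref{EQrho} that
$$
Z'=-\int(11z^{12}+12z^{11})\dv u\,dx\lesssim\|G\|_\infty Z+\|G\|_{12}Z^{\frac{11}{12}}\lesssim t^{\frac54}\cD^{\frac12},
$$
and therefore
\begin{equation}\label{Z}
Z(t)\lesssim\Big(\int_0^ts^{\frac32}ds\Big)^{\frac12}\Big(\int_0^ts\cD\,ds\Big)^{\frac12}\lesssim\delta t^{\frac32}.
\end{equation}
The bound $\sR_T\le2$ implies $\|\rho\|_m\lesssim1$ on $[0,T]$ for $3\le m\le12$. Thus
$$\frac d{dt}\|\rho\|_3^3=-2\int\rho^3\dv u\,dx\lesssim\|\rho\|_6^3\|\nabla u\|_2\lesssim\delta t^{-\frac14},$$
which gives $\|\rho\|_3^3\le1+C\delta$. This proves the first claim up to time $\min\{T,1\}$. So far as this time, \eqref{RHOSUP} follows from \eqref{FLOW}, because \eqref{G} and \eqref{HYP} give $\int_{t_1}^t\|G\|_\infty ds\lesssim\delta t_1^{-1/4}$.

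Now let $1\le t\le T$. By \eqref{GN} and \eqref{W1},
\begin{equation}\label{PHI}
\|\phi\|_\infty\lesssim\|\rho u\|_2^{\frac13}\|\rho u\|_4^{\frac23}\lesssim\|\nabla u\|_2\le\delta.
\end{equation}
By \eqref{ELL}, \eqref{W1} and \eqref{SUP},
$$\|\nabla u\|_6\lesssim\|\rho\dot u\|_2+\|\rho\|_6\|\theta\|_\infty\lesssim t^{-\frac12}\cD^{\frac12}+\delta t^{-\frac56}.$$
We insert the Morrey inequality $|u(x)-u(y)|\lesssim\|\nabla u\|_6|x-y|^{1/2}$ into \eqref{COMM}. The kernel $|y|^{-5/2}$ belongs to $L^{12/11}$ on the unit ball and to $L^{3/2}$ outside it. Hence
$$
\|\cC\|_\infty\lesssim\|\nabla u\|_6\|u\|_\infty(\|\rho\|_{12}+\|\rho\|_3)\lesssim\delta t^{-\frac56}\cD^{\frac12}+\delta^2t^{-\frac76},
$$
and $\int_1^T\|\cC\|_\infty dt\lesssim\delta^2$. From \eqref{LOG}, \eqref{PHI} and $p\geq0$ we conclude that
$$
\rho(X(x,t),t)\le\Lambda\rho(X(x,1),1),\qquad\Lambda=e^{C\delta}.
$$
This also holds when $\rho_0(x)=0$, and it completes the proof of \eqref{RHOSUP}.

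If $\beta\geq0$, $\beta(0)=0$ and $\beta(s)/s$ is nondecreasing, the last inequality and \eqref{FLOW} give $\int\beta(\rho(t))dx\le\int\beta(\Lambda\rho(1))dx$. We take $\beta(s)=s^3$ and $\beta(s)=(s-1)_+^{12}$, and use \eqref{Z} to obtain
$$
\|\rho(t)\|_3^3\le\Lambda^3\|\rho(1)\|_3^3\le1+C\delta,\qquad Z(t)\lesssim Z(1)+(\Lambda-1)^{12}\|\rho(1)\|_{12}^{12}\lesssim\delta.
$$
This proves the first claim on all of $[0,T]$.
\end{proof}

\subsection{A priori estimates}
We now remove the hypothesis \eqref{HYP}.

\begin{proposition}\label{bridge}
There is $\eta\in(0,1)$, depending only on $R,c_v,\mu,\lambda,\kappa$, such that \eqref{HYP} holds whenever
$$0<\delta\le\eta\qquad\text{and}\qquad\sK_0\le\eta\delta^2.$$
\end{proposition}

\begin{proof}
Suppose that \eqref{HYP} holds with $T$ replaced by some $T'\in(0,T]$. Propositions \ref{proptheta}, \ref{propu} and \ref{proprho} give, in turn,
$$\sA_{T'}^\theta\le C\eta\delta^2,\qquad\sA_{T'}^u\le C\sqrt\eta\,\delta^2,\qquad\sR_{T'}\le1+C\eta.$$
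We fix $\eta$ so small that these imply
\begin{equation}\label{BETTER}
\sA_{T'}\le\frac{\delta^2}2,\qquad\sR_{T'}\le\frac32.
\end{equation}

By \eqref{REG} and Proposition \ref{propcalc}, $\sA_{T'}$ and $\sR_{T'}$ are continuous and nondecreasing in $T'\in(0,T]$. With constants depending on the solution, $\sA_{T'}=O(\sqrt{T'})$ as $T'\to0$. Also, $\|(\rho-1)_+\|_2\le\|\rho-\rho_0\|_2=O(t)$ and $\rho$ is bounded, so that $\|(\rho-1)_+\|_{12}^{12}=O(t^2)$. Hence $\sR_{T'}\to1$ as $T'\to0$. The set of $T'\in(0,T]$ for which \eqref{HYP} holds is thus nonempty and relatively closed. It is relatively open by \eqref{BETTER}, and so it contains $T$.
\end{proof}

\begin{corollary}\label{CorKey}
Let $\varepsilon_0=\eta^3$, and assume \eqref{NORM} and $\sK_0\le\varepsilon_0$. Then $\sA_T\lesssim\sK_0$ and $\sR_T\le2$, the bound \eqref{RHOSUP} holds, and
$$t^{\frac12}\|u\|_\infty+t\|\theta\|_\infty\lesssim\sK_0^{\frac12}(1+t)^{\frac16},\qquad0<t\le T.$$
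\end{corollary}

\begin{proof}
Apply Propositions \ref{bridge}, \ref{propell} and \ref{proprho} with $\delta=(\sK_0/\eta)^{1/2}$. If $\sK_0=0$, let $\delta\to0$ instead.
\end{proof}

\section{Proof of Theorem \ref{thm}}

We need the following logarithmic inequality of Beale--Kato--Majda type from \cite{HLX11}.

\begin{proposition}\label{BKM}
Let $3<q<\infty$. There is a constant $C_q$ such that, if $\nabla u\in L^2$ and $\nabla^2u\in L^q$, then
$$
\|\nabla u\|_\infty\le C_q\big(\|\dv u\|_\infty+\|\nabla\times u\|_\infty\big)\log(e+\|\nabla^2u\|_q)+C_q\|\nabla u\|_2+C_q.
$$
\end{proposition}

\begin{proof}[\textbf{Proof of Theorem \ref{thm}}]
The statement is invariant under \eqref{SCAL}, so we assume \eqref{NORM}. Let $\varepsilon_0$ be as in Corollary \ref{CorKey}, and let $T^*$ be the maximal existence time of the solution given by Proposition \ref{LOCAL}. All the asserted bounds hold on $[0,T^*)$ by Corollary \ref{CorKey}. It remains to prove that $T^*=\infty$.

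Suppose that $T^*<\infty$, and fix $0<t_1<\min\{T^*,1\}$. In the rest of this proof, constants may depend on $q$, $t_1$, $T^*$ and the solution on $[0,t_1]$. By Corollary \ref{CorKey} and \eqref{U}, on $(t_1,T^*)$ we have
$$
\|(\rho,u,\theta)\|_\infty+\|(\nabla u,\nabla\theta,\sqrt\rho\theta,\sqrt\rho\dot u,\sqrt\rho\dot\theta)\|_2+\|U\|_4\le C,
$$
and $h:=e+\|\nabla\dot u\|_2\in L^2(t_1,T^*)$. It follows that $\|\rho\dot u\|_m\le Ch$ for $2\le m\le6$ and, by \eqref{ELL}, that $\|\nabla^2\theta\|_2\le C$. The equations $\Delta G=\dv(\rho\dot u)$ and $\mu\Delta(\nabla\times u)=\nabla\times(\rho\dot u)$, together with \eqref{GN}, give
$$\|\dv u\|_\infty+\|\nabla\times u\|_\infty\le Ch.$$
In particular, $\|\rho\|_2\le C$ by \eqref{EQrho}.

Set $y=e+\|\nabla\rho\|_2+\|\nabla\rho\|_q$. For $m\in\{2,q\}$ we have $\|\nabla p\|_m\le Cy$, and hence $\|\nabla^2u\|_m\le C(h+y)$. Differentiating \eqref{EQrho} in $x$ and using Proposition \ref{BKM}, we obtain
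$$
y'\le C\|\nabla u\|_\infty y+C(h+y)\le Chy\log(h+y)\le Ch^2y\log y.
$$
Thus $y$ is bounded on $(t_1,T^*)$, and so is $\|\nabla^2u\|_2\le C(\|\rho\dot u\|_2+\|\nabla p\|_2)$.

For almost every $t\in(t_1,T^*)$, the triple $(\rho,u,\theta)(t)$ therefore satisfies \eqref{DATA}, with
$$g_1=-\sqrt\rho\dot u,\qquad g_2=\sqrt\rho(c_v\dot\theta+R\theta\dv u),$$
and all the norms involved are bounded independently of $t$. Applying Proposition \ref{LOCAL} at such a time close to $T^*$, we extend the solution beyond $T^*$. This is a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
For $r>0$, let $v=\sum_{2^j\le1/r}\dot\Delta_ju_0$. Summing two geometric series gives
$$r^{-\frac12}\|u_0-v\|_2+r^{\frac12}\|\nabla v\|_2\lesssim\|u_0\|_{\dot B^{1/2}_{2,\infty}},$$
so $\sK_0^u\lesssim\bar\rho^2\|u_0\|^2_{\dot B^{1/2}_{2,\infty}}$. With $k=(\bar\rho r)^{-2}$, the layer cake formula gives
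$$
\int\min\Big\{\theta_0,\frac{\theta_0^2}k\Big\}dx\le\|\theta_0\|_{L^{3/2,\infty}}^{\frac32}\Big(\int_0^k\frac{2s}ks^{-\frac32}ds+\int_k^\infty s^{-\frac32}ds\Big)=6\bar\rho r\|\theta_0\|_{L^{3/2,\infty}}^{\frac32},
$$
so $\sK_0^\theta\le6(\bar\rho^2\|\theta_0\|_{L^{3/2,\infty}})^{3/2}$. This treats \eqref{CA}, and also the last assertion, because $\dot H^{1/2}\subset\dot B^{1/2}_{2,\infty}$ and $L^{3/2}\subset L^{3/2,\infty}$.

Choosing $v=u_0$ in $\sK_0^u$ and the second entry of the minimum in $\sK_0^\theta$, we see that $\sK_0$ is at most \eqref{CB}. Finally, take the better of $v=0$ and $v=u_0$, and use $\min\{A,B\}\le\sqrt{AB}$ in both $\sK_0^u$ and $\sK_0^\theta$. This shows that $\sK_0$ is at most \eqref{CC}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Let $B_r$ be the ball of radius $r$ about the origin. Since $|B_{1/2}|<1$, there is $\rho_0\in C_c^\infty$ with $0\le\rho_0\le1$, $\rho_0=1$ on $B_{1/2}$, and $\|\rho_0\|_3=1$. Take $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{1/2}$, and define
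$$
a=N^{-\frac23},\qquad\psi(x)=a\sum_{j=1}^N\chi(2^jx),\qquad u_0=u_0^N=\nabla\psi,\qquad\theta_0=0.
$$
We omit the index $N$ below. Since $\rho_0=1$ on the support of $u_0$, conditions \eqref{DATA} and \eqref{NORM} hold, and $\phi(\cdot,0)=\psi$.

The fields $f_j=\nabla(\chi(2^j\cdot))$ have disjoint supports. Their norms $\|f_j\|_2$ and $\|\nabla f_j\|_2$ are fixed multiples of $2^{-j/2}$ and $2^{j/2}$, respectively. Hence
$$
\|u_0\|_{\dot H^{1/2}}^2\le2a^2\sum_{1\le j\le k\le N}\|\nabla f_j\|_2\|f_k\|_2\lesssim a^2N\to0,
$$
whereas $\|\sqrt{\rho_0}u_0\|_2^2\|\nabla u_0\|_2^2\ge ca^42^N\to\infty$. Choosing $v=a\sum_{j\le N,\ 2^j\le1/r}f_j$ shows that $\sK_0=\sK_0^u\lesssim a^2$. For large $N$ the solution is therefore global, and by Proposition \ref{bridge} it satisfies \eqref{HYP} for every $T$, with $\delta=Ca$. As $\sK_0^\theta=0$, Proposition \ref{proptheta} gives $\sA_T^\theta\lesssim a^3$. By Proposition \ref{propell} and \eqref{B}, for $0<t\le1$,
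\begin{equation}\label{EX}
t^{\frac14}\|\nabla u\|_2+t^{\frac58}\|\nabla u\|_4+t^{\frac12}\|u\|_\infty+t^{\frac12}\|p\|_3\lesssim a,\qquad t\|\theta\|_\infty\lesssim a^{\frac76}.
\end{equation}

Fix $M\ge1$, and suppose that $\rho\le M$ on $\mathbb R^3\times[0,1]$. We show that this is impossible for large $N$. Constants $C_M$ may depend on $M$, but not on $N$. Put $\tau=4^{-N}$ and $B_*=B_{\sqrt\tau/2}$. On $B_*$ we have $\rho_0=1$ and $\psi=aN$. Integrating \eqref{LOG} over $(0,1)$, averaging over $B_*$, and using \eqref{PHI} at $t=1$, we find
\begin{equation}\label{LOWER}
\nu\log M\ge aN-Ca-\int_0^1I(t)dt,\qquad I(t)=\frac1{|B_*|}\int_{B_*}(|\cC|+p)(X(x,t),t)dx.
\end{equation}

For $t<\tau$, we use $\|\cC\|_3\lesssim M\|u\|_6^2$, which follows from the boundedness of $\mathcal R_{jk}$ on $L^3$ and $L^6$. By the H\"older inequality, \eqref{FLOW} and \eqref{EX},
$$
I(t)\le|B_*|^{-\frac13}M^{\frac13}(\|\cC\|_3+\|p\|_3)\le C_Ma\,\tau^{-\frac12}t^{-\frac12}.
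$$
For $\tau\le t\le1$, we split the integral in \eqref{COMM} at $|x-y|=\sqrt t$. In the inner part we use $|u(x)-u(y)|\lesssim\|\nabla u\|_4|x-y|^{1/4}$, and in the outer part the H\"older inequality. This gives
$$
\|\cC\|_\infty\lesssim M\|u\|_\infty\big(t^{\frac18}\|\nabla u\|_4+t^{-\frac14}\|u\|_6\big)\lesssim Ma^2t^{-1}.
$$
Since $\|p\|_\infty\lesssim Ma^{7/6}t^{-1}$ by \eqref{EX}, we have $I(t)\le C_Ma^{7/6}t^{-1}$ on $[\tau,1]$. Inserting the two bounds for $I$ into \eqref{LOWER}, we arrive at
$$
\nu\log M\ge aN-C_M\big(a+a^{\frac76}N\big)=N^{\frac13}-C_M\big(N^{-\frac23}+N^{\frac29}\big),
$$
which fails for all large $N$. As $M$ was arbitrary, the theorem is proved.
\end{proof}

\end{document}
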